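\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hC}{\hat{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}

\begin{document}

\title{Exact form factor and single-system statistics of quantum-chaotic
decay with direct escape routes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the decay cross section of a time-reversal invariant random quantum
map whose direct processes may last many time steps and involve partial
reflection. The mean form factor is obtained exactly, for any Hilbert space
dimension and any number of channels. For large dimension and a fixed number
of channels, we prove that the form factor on the Heisenberg time scale is
exponentially distributed, and that a time average in a single system
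reproduces the ensemble mean. For ballistic escape, the long-time signal
depends on the duration of the direct pulse as well as on its weight.
\end{abstract}

\maketitle

An excited quantum system with a chaotic classical limit decays on two very
different time scales. Part of the wave packet may leave along classical
routes within the Ehrenfest time. The rest is randomized by interference, and
random-matrix theory describes its decay on the scale of the Heisenberg time
$t_H$~\cite{review}. For purely indirect decay, the autocorrelation function
of the cross section was derived by Fyodorov and Alhassid~\cite{FA} with the
method of Verbaarschot, Weidenm\"uller and Zirnbauer (VWZ)~\cite{VWZ}.
Instantaneous direct decay was included in Refs.~\cite{direct}. Gorin,
Martinez and Schomerus~\cite{GMS} treated a quantum map in which part of the
state escapes in one step, forwards or backwards in time, and found that this
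changes the form factor at times of order $t_H$. Their formula is an ensemble
average for ideal coupling and infinite dimension. Semiclassical theory has
since given the Ehrenfest-time dependence of the leading terms in powers of
$t/t_H$~\cite{GWKR}.

Much less is known about individual systems, which Ref.~\cite{GMS} examined
numerically. Fluctuations of the form factor involve correlations of four or
more amplitudes at arbitrary energies, and these are available only for
strongly overlapping resonances~\cite{fourpoint}. In microwave billiards with
weakly overlapping resonances, the Fourier coefficients of the scattering
matrix were found to be nearly Gaussian, although the matrix elements
themselves are not~\cite{Dietz}. We know of no derivation of this
observation. The closest results concern the ergodicity of energy
averages~\cite{ergodic}, the spectral form factor of closed
systems~\cite{closed}, and times which stay finite as the dimension
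grows~\cite{Krish}.

In this paper we first derive the mean form factor at finite dimension, for
direct processes of any finite duration and for arbitrary coupling. We then
determine its full distribution on the Heisenberg time scale, and show that
this distribution is realized within a single system. The unknown higher
correlation functions are not needed. Instead, the exact second moment allows
us to continue a central limit theorem analytically from the closed system to
the open one.

For a map with initial state $\alpha=\psi(0)$, the cross section and its form
factor follow from the return amplitudes
$A_n=\alpha^\dagger\psi(n)$~\cite{GMS},
\begin{equation}
\sigma(\eps)=1+2\,{\rm Re}\sum_{n\ge1}A_ne^{in\eps},\qquad
\hC(t)=M|A_n|^2,\qquad t=n/M .
\end{equation}
Here $M$ is the number of chaotic modes, so that $t$ is measured in units of
$t_H$. The result of Ref.~\cite{GMS} has the form
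\begin{equation}
\la\hC(t)\ra=w_0\,C_0(t)+w_{01}\,C_{01}(t)+w_{11}\,C_{11}(t).
\label{old}
\end{equation}
The three functions are VWZ integrals, and the weights depend on the indirect
part $\alpha_0$ and the direct parts $\alpha^\pm$ of the initial state. We
write $\la\cdots\ra$ for the ensemble average, $*$ for complex conjugation,
$\|\cdot\|$ for the Euclidean or Hilbert--Schmidt norm, $\op{\cdot}$ for the
operator norm, and $\oint$ for the average over $z=e^{i\eps}$.

{\em Open map with direct processes.}
As in the effective random-matrix theory of Ref.~\cite{SGB}, we divide the
Hilbert space into a chaotic sector (c) of dimension $M$ and a deterministic
sector (d). The dynamics is
\begin{equation}
\psi(n+1)=\begin{pmatrix}K_{cc}&K_{cd}\\K_{dc}&K_{dd}\end{pmatrix}
\begin{pmatrix}F&0\\0&1\end{pmatrix}\psi(n).
\end{equation}
The Floquet matrix $F=F_{\rm out}F_{\rm out}^T$, with $F_{\rm out}$ Haar
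distributed in $U(M)$, belongs to the circular orthogonal ensemble COE($M$).
The fixed matrix $K$, with $\op K\le1$, describes openings, barriers and
classical routes. Every route has finite length, which means that $K_{dd}$ is
nilpotent. With $\Gamma=(1-zK_{dd})^{-1}$ we define
\[
R(z)=K_{cc}+zK_{cd}\Gamma K_{dc},\qquad
v(z)=\alpha_c+zK_{cd}\Gamma\alpha_d,\qquad
u(z)^T=\alpha_c^\dagger R+\alpha_d^\dagger\Gamma K_{dc}.
\]
As the transfer function of a contraction, $R$ obeys $\op{R}\le1$ for
$|z|\le1$. Time-reversal invariance is imposed by requiring $R=R^T$.

Eliminating the deterministic sector gives
$\sum_nz^n\psi_c(n)=(1-zRF)^{-1}v$, and therefore
\begin{equation}
\sum_{n\ge0}A_nz^n=D(z)+\sum_{l\ge1}z^l\,\tr\big[E(z)\,G_l(R(z))\big],
\qquad G_l(R)=F(RF)^{l-1},
\label{gen}
\end{equation}
where $E=(uv^T+vu^T)/2$ and
$D=\alpha_c^\dagger v+\alpha_d^\dagger\Gamma\alpha_d$. The functions
$D,R,u,v$ are polynomials. We take their degrees to be less than $n_E$, which
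plays the role of the Ehrenfest time. For $n\ge n_E$ the term $D$ does not
contribute. Since the ensemble is invariant under $F\to e^{i\phi}F$, the
matrices $G_l$ have zero mean and are uncorrelated for different $l$.

{\em Exact average.}
We expand in zonal polynomials $Z_\lambda(X)$, which are symmetric polynomials
in the eigenvalues of $X$ labelled by partitions $\lambda$. Expansions of this
kind have been used for closed systems~\cite{Ha}, and for characteristic
polynomials and transport in open ones~\cite{expansions}. Another approach to
circular ensembles at finite $M$ is the color-flavor
transformation~\cite{Zirn}. Let $h_\lambda$ be the product of the hook lengths
of the doubled diagram $2\lambda$, and let
\[
[x]_\lambda=\prod_{(i,j)\in\lambda}(x+2j-i-1),\qquad
\theta_\lambda=\prod_{(i,j)\in\lambda,\ (i,j)\ne(1,1)}(2j-i-1).
\]
We use three standard facts~\cite{Mac}. First, $Z_\lambda=[m]_\lambda$ on a
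projector of rank $m$. Second,
\begin{equation}
\tr X^l=2l\sum_{|\lambda|=l}\frac{\theta_\lambda}{h_\lambda}Z_\lambda(X),
\qquad \sum_{|\lambda|=l}\frac{\theta_\lambda^2}{h_\lambda}=\frac1{2l}.
\label{power}
\end{equation}
Third, if $\lambda$ has at most $M$ rows, then
$Z_\lambda(g^Tg)=[M]_\lambda\,\Omega^\dagger{\cal D}_\lambda(g)\Omega$. Here
${\cal D}_\lambda$ is the irreducible representation of $GL(M)$ with highest
weight $2\lambda$, its dimension is $[M]_\lambda[M+1]_\lambda/h_\lambda$, and
$\Omega$ is its $O(M)$-invariant unit vector. Diagrams with more rows have
$Z_\lambda=0$ and are omitted from now on.

A complex symmetric matrix can be written as $B=gg^T$, so that
$Z_\lambda(FB)=[M]_\lambda\,\Omega^\dagger{\cal D}_\lambda(F_{\rm out}^T)
{\cal D}_\lambda(g)\Omega$. For symmetric $B,B'$, Schur orthogonality on $U(M)$
then gives
\[
\la Z_\lambda(FB)\,Z_{\lambda'}(FB')^*\ra=\delta_{\lambda\lambda'}\,
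h_\lambda\,Z_\lambda(BB'^*)/[M+1]_\lambda .
\]
Combining this with Eq.~(\ref{power}), we obtain
\begin{equation}
\big\la\tr(FB)^l\,[\tr(FB')^l]^*\big\ra=l\,\kappa_l(BB'^*),\qquad
\kappa_l(X)=4l\sum_{|\lambda|=l}\omega_\lambda
\frac{Z_\lambda(X)}{[M+1]_\lambda},
\label{kappa}
\end{equation}
with $\omega_\lambda=\theta_\lambda^2/h_\lambda$. The factor $\theta_\lambda$
vanishes if $\lambda$ contains the box $(3,2)$. As in the closed
case~\cite{Ha}, only $\lambda=(l)$ and $\lambda=(a,b,1^c)$ survive, with
$a\ge b\ge1$, $c\ge0$ and $a+b+c=l$. For the latter,
$|\theta_\lambda|=(2a-2)!!\,(2b-3)!!\,(c+1)!$, with $(-1)!!=1$. The first row,
the second row and the remaining rows of $2\lambda$ have the hook products
\[
\frac{(2a+c+1)(2a+c)(2a-1)!}{2a-2b+1},\qquad
(2b+c)(2b+c-1)(2b-2)!,\qquad c!\,(c+1)! .
\]
Together with $h_{(l)}=(2l)!$, this yields
\begin{align}
\omega_{(a,b,1^c)}&=\frac{(2a-2)!!\,(2b-3)!!}{(2a-1)!!\,(2b-2)!!}\;
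\frac{(c+1)(2a-2b+1)}{(2a+c)(2a+c+1)(2b+c-1)(2b+c)},\notag\\
\omega_{(l)}&=\frac{(2l-2)!!}{2l\,(2l-1)!!}.
\label{omega}
\end{align}

Now let $R_\tau=R+\tau E$. At $\tau=0$ we have
$\tr EG_l(R)=l^{-1}\partial_\tau\tr(FR_\tau)^l$. Equations~(\ref{gen})
and~(\ref{kappa}) therefore give, for $n\ge n_E$,
\begin{equation}
\la\hC(n/M)\ra=M\sum_{l=1}^n\frac1l\,\big[(zz'^*)^{n-l}\big]\;
\partial_\tau\partial_{\tau^*}\,
\kappa_l\big(R_\tau(z)R_\tau(z')^*\big)\Big|_{\tau=0},
\label{exact}
\end{equation}
where the square bracket extracts the coefficient of the monomial shown. This
finite sum is our first main result. It holds for every $M$, every initial
state, and any number and strength of the openings.

{\em Ballistic escape routes.}
For ideal coupling the result becomes elementary. Let $K_{cc}=Q=1-pp^T$, where
$p$ has $N$ real orthonormal columns, $1\le N<M$, and put $m=M-N$. We attach
two chains of $N$-dimensional cells $j=0,\dots,n_E-1$. The outgoing chain
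receives $p^TF\psi_c$ in cell $0$, moves its content outwards by one cell per
step, and discards it after the last cell. The incoming chain is its time
reverse, and its cell $0$ is the range of $p$. The initial state has a real
component $\alpha_0$ in the range of $Q$, and components $\alpha_j^+$ and
$\alpha_j^-$ in the outgoing and incoming cells. Then $R=Q$ and
\[
u=\alpha_0+p\beta^+,\qquad v=\alpha_0+p\beta^-,\qquad
\beta^+=\sum_jz^j\alpha_j^{+*},\qquad \beta^-=\sum_jz^j\alpha_j^- .
\]
All averages reduce to the single sequence
\begin{equation}
\kappa_l\equiv\kappa_l(Q)=4l\sum_{|\lambda|=l}\omega_\lambda
\frac{[M-N]_\lambda}{[M+1]_\lambda},\qquad \kappa_0\equiv2 .
\label{kl}
\end{equation}
As a check, $m=1$ gives the known moments
$\la|F_{11}|^{2l}\ra=l\kappa_l=2^ll!/[(M+1)(M+3)\cdots(M+2l-1)]$~\cite{Mats}.

The distribution of $G_l=G_l(Q)$ is invariant under $G_l\to VG_lV^T$ for
$V\in O(m)\times U(N)$. The blocks $QG_lQ$, $QG_lp$ and $p^TG_lp$ are therefore
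uncorrelated. Take real unit vectors $e$ and $f$ in the ranges of $Q$ and $p$,
and $E=(ef^T+fe^T)/2$. To order $|\tau|^2$, the only eigenvalue of
$R_\tau R_\tau^*$ that changes is $1+|\tau|^2/2$. Since $\kappa_l(X)$ is
homogeneous of degree $l$, its derivative with respect to this eigenvalue is
$l\kappa_l/m$. Hence $\la|e^TG_lf|^2\ra=\kappa_l/2m$.

The other blocks follow from $G_{l+1}=FQG_l$ and the unitarity of $F$:
\[
\la\|p^TG_lp\|^2\ra=\frac N2(\kappa_{l-1}-\kappa_l),\qquad
\rho_l\equiv\la\|QG_lQ\|^2\ra=m-\frac N2\sum_{j=1}^l\kappa_j .
\]
The first of these is shared equally among the $N(N+1)/2$ directions in the
space of symmetric matrices, on which $U(N)$ acts irreducibly. Averaging over
the direction of $e$ gives
$\la|e^TG_le|^2\ra=(l\kappa_l+2\rho_l)/[m(m+2)]$. Inserting the three variances
into Eq.~(\ref{gen}), we find for $n\ge2n_E-1$
\begin{align}
\la\hC(n/M)\ra={}&\|\alpha_0\|^4\,c_0(n)
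+\frac12\|\alpha_0\|^2\sum_j\|\alpha_j^{+*}+\alpha_j^-\|^2\,c_{01}(n-j)
+\sum_j\|W_j\|^2\,c_{11}(n-j),\notag\\
c_0(l)={}&M\,\frac{l\kappa_l+2\rho_l}{m(m+2)},\qquad
c_{01}(l)=M\,\frac{\kappa_l}{m},\qquad
c_{11}(l)=M\,\frac{\kappa_{l-1}-\kappa_l}{N+1},
\label{ballistic}
\end{align}
where $\sum_jW_jz^j=(\beta^+\beta^{-T}+\beta^-\beta^{+T})/2$.

Reference~\cite{GMS} corresponds to $n_E=1$ and real $\alpha^\pm$, except that
the state is recorded there in the middle of a period. Its return amplitude is
$(F_{\rm out}\alpha_0+Fp\alpha^+)^TQ(FQ)^{n-1}(F_{\rm out}\alpha_0+Fp\alpha^-)$.
The substitution $F_{\rm out}\to F_{\rm out}O$ with $O\in O(M)$ leaves $F$ fixed
and randomizes the direction of $\alpha_0$. The same three variances then show
that Eq.~(\ref{ballistic}) is exact for that model too, once $c_0$, $c_{01}$
and $c_{11}$ are replaced by $(n\kappa_n+2\rho_{n-1})/(M+2)$, $\kappa_n$ and
$c_{11}(n+1)$. The last weight is
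$\|W_0\|^2=\frac12[\|\alpha^+\|^2\|\alpha^-\|^2+(\alpha^{+T}\alpha^-)^2]$. This
corrects the prefactor $\frac14$ printed in the preprint version of
Ref.~\cite{GMS}.

{\em Heisenberg time scale.}
We return to general coupling and let $M\to\infty$, under two assumptions.
First, the openings and the initial state involve a fixed number $k$ of
chaotic modes. Thus $R=1+P[r(z)-1]P^T$, where $P$ has $k$ real orthonormal
columns, and $u,v$ lie in the range of $P$. In the ballistic case $k=N+1$.
Second, $n_E\le M^{1-\eta}$ for some $\eta>0$, which includes
$n_E\propto\ln M$. Otherwise $r$, $u$ and $v$ may depend on $M$ in any way.

We now regard $E$ as a $k\times k$ matrix and write
$H_l(r)=\sqrt M\,P^TG_l(R)P$. All times $n$ lie in $[t_1M,t_2M]$, with fixed
$0<t_1<t_2$. Since $A_n$ is linear in $E$, we exclude $E\equiv0$ and normalize
$\oint\|E\|^2=1$ in the estimates.

The first step is a bound which remains valid for slightly amplifying $r$. For
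real symmetric $X$ one has~\cite{FK}
\[
Z_\lambda(X)/[M]_\lambda=\int_{O(M)}dO\,\prod_i
\Delta_i(OXO^T)^{\lambda_i-\lambda_{i+1}},
\]
where $\Delta_i$ are the leading principal minors. Let $\op r^2\le1+\delta$,
and let $X$ be the diagonal matrix of eigenvalues of $RR^*$. Then
$0\le OXO^T\le1+\delta\Pi$, with $\Pi$ a uniformly distributed projector of
rank $k$. By Hadamard's inequality and convexity, the integrand is at most
$\exp(\delta\sum_j\lambda_j\Pi_{jj})\le\sum_j(\lambda_j/l)
\exp(\delta l\,\Pi_{jj})$. The moments of $\Pi_{jj}$ are
$(k/2)_q/(M/2)_q\le(k/2)_q(2/M)^q$, in terms of rising factorials. Summing
the exponential series gives
\begin{equation}
Z_\lambda(RR^*)/[M]_\lambda\le(1-2\delta l/M)^{-k/2}\qquad(2\delta l<M).
\end{equation}
We choose $\delta=M/4l$ and use Eq.~(\ref{power}) and
$[M]_\lambda\le[M+1]_\lambda$. It follows that
\begin{equation}
\la|\tr(FR)^l|^2\ra\le2^{1+k/2}\,l\qquad\text{for}\quad\op r^2\le1+M/4l .
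\label{trbound}
\end{equation}
Put $\varrho^2=1+1/(8t_2)$. For $l\le t_2M$, the ball $\op r\le\varrho$ lies at
a distance of at least ${\rm const}\sqrt{M/l}$ from the boundary of the domain
in Eq.~(\ref{trbound}). Cauchy's estimate for $\partial_\tau$ then yields
\begin{equation}
\la\|H_l(r)\|^2\ra\le{\rm const}\qquad\text{for}\quad
\op r\le\varrho,\quad1\le l\le t_2M,
\label{bound}
\end{equation}
with a constant that depends only on $k$ and $t_2$.

The second step is the limit $l/M\to t>0$ at constant $r$. In the variables
$x_1=2a/M$, $x_2=2b/M$ and $y=c/M$, Stirling's formula gives
\[
M^3\omega_\lambda\to\frac{y\,(x_1-x_2)}{\sqrt{x_1x_2}\,(x_1+y)^2(x_2+y)^2},
\qquad
\frac{[M]_\lambda}{[M+1]_\lambda}\to\frac{1-y}{\sqrt{(1+x_1)(1+x_2)}} .
\]
For such diagrams and $X=(1-T)\oplus1_{M-k}$, a theorem of Okounkov and
Olshanski~\cite{OO} states that
\[
\frac{Z_\lambda(X)}{[M]_\lambda}\to\Xi(T)=
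\frac{\det(1-yT)}{\sqrt{\det(1+x_1T)\det(1+x_2T)}},
\]
uniformly when the eigenvalues of $1-T$ lie on the unit circle. By the maximum
principle the same holds in the unit disk. There the left side is at most $1$
in modulus, because $Z_\lambda$ has nonnegative coefficients.

Equation~(\ref{omega}) and $2a+c\ge l$ imply
$\omega_{(a,b,1^c)}\le{\rm const}\;l^{-3/2}b^{-1/2}(b+c)^{-1}$. This provides
the integrable majorant $x_2^{-1/2}(x_2+y)^{-1}$. The diagram $(l)$
contributes only $O(l^{-1/2})$ to $\kappa_l$. By dominated convergence,
$\kappa_l(X)\to t\int d\mu_t\,\Xi(T)$, where
\begin{equation}
d\mu_t=\frac{2y(1-y)(x_1-x_2)\;dx_2\,dy}
{\sqrt{x_1x_2(1+x_1)(1+x_2)}\,(x_1+y)^2(x_2+y)^2}
\end{equation}
on the domain $0\le y\le1$, $0\le x_2\le x_1=2t-2y-x_2$. We apply this with
$T=1-rr'^*$. By Eq.~(\ref{trbound}), the Cauchy--Schwarz inequality and
Vitali's theorem, the convergence extends uniformly to
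$\op r,\op{r'}\le\varrho$, together with all derivatives. Hence the covariances
of $H_l$ and of its derivatives converge.

In particular, for $\op r\le1$ we have
$\la|\tr EH_l(r)|^2\ra\to{\cal C}_t(r,E)
=\int d\mu_t\,\partial_\tau\partial_{\tau^*}\Xi$. Put $T=1-rr^*$, $x_3=-y$,
$(\gamma_1,\gamma_2,\gamma_3)=(\frac12,\frac12,-1)$ and $L_i=(1+x_iT)^{-1}$.
Using $1+x_ir^*L_ir=(1+x_i)L_i^*$, we find
\begin{equation}
{\cal C}_t(r,E)=\int d\mu_t\;\Xi(T)\Big\{
\Big|\sum_{i=1}^3\gamma_ix_i\tr(L_iEr^*)\Big|^2
+\sum_{i=1}^3\gamma_ix_i(1+x_i)\tr(L_iEL_i^*E^*)\Big\}.
\label{vwz}
\end{equation}
This recovers the VWZ integral~\cite{VWZ} in the time domain. All terms are
nonnegative, and $L_1\ge(1+2t)^{-1}$. Hence ${\cal C}_t/\|E\|^2$ has a positive
lower bound independent of $r$.

The third step is an expansion around the closed system, $r=1$.
Equation~(\ref{bound}) controls the plain Taylor series only near this point,
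so we use the variable
\[
\zeta=\varrho\,(r-1)(\varrho^2-r)^{-1}.
\]
By von Neumann's inequality, this M\"obius map takes the symmetric matrices
with $\op r\le\varrho$ onto those with $\op\zeta\le1$. For the same reason,
$\op r\le1$ implies $\op\zeta\le\vartheta\equiv2\varrho/(1+\varrho^2)<1$.

We write $H_l=\sum_\nu e_\nu(\zeta)H_{l,\nu}$. The $e_\nu$ form a basis of
homogeneous polynomials in the entries of $\zeta$, orthonormal with respect to
COE($k$). Since $\zeta=0$ at $r=1$, each $H_{l,\nu}$ is a finite linear
combination of Taylor coefficients of $H_l$ at $r=1$, with coefficients
independent of $l$ and $M$. Parseval's identity and Eq.~(\ref{bound}) give
$\la\|H_{l,\nu}\|^2\ra\le{\rm const}$.

The number $\Lambda_d$ of basis polynomials of degree $d$ grows like a power of
$d$. The sum of their squared moduli is invariant under $\zeta\to V\zeta V^T$,
$V\in U(k)$, and so equals $\Lambda_d$ on COE($k$). The maximum principle then
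gives $|e_\nu|^2\le\Lambda_d\vartheta^{2d}$ for $\op r\le1$.
Equation~(\ref{gen}) now reads
\begin{equation}
\sqrt M A_n=\sum_\nu\sum_{j=0}^{n-1}\tr(E_{\nu j}H_{n-j,\nu}),\qquad
\sum_jE_{\nu j}z^j=e_\nu\big(\zeta(r(z))\big)\,E(z).
\label{series}
\end{equation}
Terms with different $j$ are uncorrelated. The mean square of the contribution
of $\nu$ is therefore at most
${\rm const}\sum_j\|E_{\nu j}\|^2\le{\rm const}\,\Lambda_d\vartheta^{2d}$. As
$\sum_d\Lambda_d^{3/2}\vartheta^d<\infty$, the series converges in mean square,
uniformly in $M$ and $n$.

Given $\epsilon>0$, we keep finitely many $\nu$. In these terms we replace
$e_\nu(\zeta(r))$ by a polynomial in the entries of $r$ that approximates it
uniformly for $\op r\le1$. The same estimate controls this error. We obtain
\begin{equation}
X_n=\sum_{\nu\le\nu_0}\sum_{j<J}\tr(E'_{\nu j}H_{n-j,\nu}),\qquad
\big\la|\sqrt MA_n-X_n|^2\big\ra\le\epsilon^2 .
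\label{approx}
\end{equation}
At fixed $\epsilon$, the quantities $\nu_0$, $J/n_E$ and
$\sum_j\|E'_{\nu j}\|^2$ are bounded independently of $M$.

Let $n/M\to t$. Since $J=o(M)$, the covariances of the $H_{n-j,\nu}$ converge to
limits independent of $j$, uniformly for $j<J$. Parseval's identity turns the
sum over $j$ in $\la|X_n|^2\ra$ into an average over $z$. Letting $M\to\infty$
and then $\epsilon\to0$, we arrive at
\begin{equation}
\la\hC(n/M)\ra=[1+o(1)]\oint{\cal C}_t\big(r(z),E(z)\big).
\label{limit}
\end{equation}

For the ballistic chains, $r={\rm diag}(1,0,\dots,0)$. Equation~(\ref{limit})
then takes the form~(\ref{old}), with $C_\bullet=\int d\mu_t\,\Xi\,f_\bullet$ and
\[
f_0=t^2+\sum_i\gamma_ix_i(1+x_i),\qquad f_{01}=t,\qquad
f_{11}=\sum_i\frac{\gamma_ix_i}{1+x_i}.
\]
These are the functions of Ref.~\cite{GMS}, where they are expressed through
$(x_1+x_2)/2$ and $x_1x_2$. The weights, however, are those of
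Eq.~(\ref{ballistic}), summed over $j$. For a time-symmetric state,
$\beta^+=\beta^-=\beta$, with direct decay probability
$\|\alpha^-\|^2=\oint\|\beta\|^2$, they are
\begin{equation}
w_0=\|\alpha_0\|^4,\qquad w_{01}=2\|\alpha_0\|^2\|\alpha^-\|^2,\qquad
w_{11}=\xi\,\|\alpha^-\|^4,\qquad
\xi=\frac{\oint\|\beta\|^4}{(\oint\|\beta\|^2)^2}.
\label{xi}
\end{equation}
The Cauchy--Schwarz inequality gives $1\le\xi\le n_E$. A pulse confined to one
cell has $\xi=1$, however late it escapes. Equal amplitudes in all cells give
$\xi=(2n_E^2+1)/(3n_E)$, so the one-step theory can underestimate the last term
by an arbitrarily large factor.

At large $t$ we have $x_1\simeq2t$, and $C_0$, $C_{01}$ and $C_{11}$ decay as
$t^{-N/2}$, $t^{-N/2-1}$ and $t^{-N/2-2}$. They are thus linearly independent.
If $w_{01}\ne0$, the shape of the form factor determines
$\xi=4w_0w_{11}/w_{01}^2$. It therefore gives a lower bound on the duration of
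the direct pulse, without an absolute scale for $\sigma$.

{\em Individual systems.}
Under the same two assumptions, we now prove our second main result. As
$M\to\infty$, the normalized amplitudes $A_n/\la|A_n|^2\ra^{1/2}$ at any finite
number of times become jointly complex Gaussian, with uniform phases. They
become independent if $|n-n'|/n_E\to\infty$. In particular, the ratio
${\cal R}_n=\hC(n/M)/\la\hC(n/M)\ra$ obeys
\begin{equation}
{\rm Prob}({\cal R}_n>x)\to e^{-x}.
\label{expo}
\end{equation}
Moreover, let $I\subset[t_1M,t_2M]$ be a window of consecutive steps with
$|I|/n_E\to\infty$. For every continuous $f$ of at most linear growth,
\begin{equation}
\frac1{|I|}\sum_{n\in I}f({\cal R}_n)\to\int_0^\infty dx\,f(x)\,e^{-x}
\qquad\text{in probability.}
\label{ergodic}
\end{equation}

Since $\epsilon$ in Eq.~(\ref{approx}) is arbitrary, it suffices to prove the
Gaussian law for $X_n$. We use the cumulant method, familiar from linear
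eigenvalue statistics~\cite{CL}. In terms of the amplitudes $U_l=P^TF^lP$ of
the closed system,
\[
H_l(r)=\sqrt M\sum_{q\ge1}\ \sum_{l_1+\dots+l_q=l}
U_{l_1}(r-1)U_{l_2}\cdots(r-1)U_{l_q},\qquad l_i\ge1 .
\]
Each entry of $H_{l,\nu}$ is therefore a fixed finite combination of quantities
\begin{equation}
Y_l=\sqrt M\sum_{l_1+\dots+l_q=l}\ \prod_{i=1}^q(U_{l_i})_{a_ib_i},
\label{Y}
\end{equation}
in which $q$ and the matrix indices do not depend on $l$ or $M$.

The eigenvectors of $F$ are Haar distributed in $O(M)$ and independent of the
eigenphases $\phi_j$. With independent standard Gaussian vectors
$\chi_j\in\mathbb R^k$, we may thus write
\[
U_l=\Sigma^{-1/2}\tilde U_l\Sigma^{-1/2},\qquad
\tilde U_l=\frac1M\sum_{j=1}^Me^{il\phi_j}\chi_j\chi_j^T,\qquad
\Sigma=\tilde U_0 .
\]
A tilde will denote quantities built from $\tilde U_l$ in place of $U_l$.

By Dyson's formula~\cite{Dyson}, the $b$-point cluster function of the $\phi_j$
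is a sum over cyclic orderings of
$\frac12\tr[{\cal K}(\phi_1-\phi_2)\cdots{\cal K}(\phi_b-\phi_1)]$. After a
constant diagonal similarity transformation, the kernel is
\[
{\cal K}=\begin{pmatrix}S&S'/M\\M\hat S&S\end{pmatrix},\qquad
S=\frac{\sin(M\phi/2)}{2\pi\sin(\phi/2)},\qquad
\hat S=-\frac1\pi\sum_{j\ge0}\frac{\sin[(j+\frac{M+1}2)\phi]}{j+\frac{M+1}2}.
\]
For $|\phi|\le\pi$ all entries are $O(M)$, and by partial summation they are
also $O(1/|\phi|)$. Hence they have $L^1$ norm $O(\ln M)$. We bound one factor
of each cycle by its maximum and integrate the others. The cluster function
thus has $L^1$ norm $O(M\ln^{b-1}M)$.

A joint cumulant of $s$ entries of $\tilde U_{l_1},\dots,\tilde U_{l_s}$ is
$M^{-s}$ times a finite sum of Fourier coefficients of cluster functions with
$b\le s$, multiplied by moments of $\chi$. It is therefore
$O(M^{1-s}\ln^{s-1}M)$, uniformly in the $l_i$. By rotation invariance it
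vanishes unless $\sum_il_i=0$. Complex conjugates are included here through
$\tilde U_l^*=\tilde U_{-l}$.

Next consider a joint cumulant of $s$ quantities $\tilde Y_l$ or
$\tilde Y_l^*$, with times at most $t_2M$ and $q_{\rm tot}$ factors
$\tilde U$ in total. By the Leonov--Shiryaev formula~\cite{LS}, it is a sum
over those partitions of the factors into blocks which connect all $s$
quantities. Each block contributes its joint cumulant.

Fix such a partition with $b$ blocks. Regard the $s$ quantities and the $b$
blocks as the vertices of a connected bipartite graph, whose edges are the
factors. Each edge carries a signed time, and the sum of these times is
prescribed at every vertex. The times on a spanning tree, which has $s+b-1$
edges, are then determined by the others. At most
$O(M^{q_{\rm tot}-s-b+1})$ terms remain, each of size
$O(M^{b-q_{\rm tot}}\ln^{q_{\rm tot}}M)$. Including the prefactor $M^{s/2}$,
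the cumulant is $O(M^{1-s/2}\ln^{q_{\rm tot}}M)$. It vanishes unless the $s$
signed total times add up to zero.

Finally, $\tilde X_n$ is a finite sum of terms $\sum_{j<J}g_j\tilde Y_{n-j}$
with bounded $\sum_j|g_j|^2$. In a joint cumulant of $s\ge2$ such terms or
their conjugates, at equal or different $n$, the indices $j$ obey one linear
constraint. We apply the Cauchy--Schwarz inequality to two of them and use
$\sum_j|g_j|=O(\sqrt J)$ for the others. The cumulant is then
\begin{equation}
O\big[(n_E/M)^{s/2-1}\ln^{q_{\rm tot}}M\big],
\label{cumulant}
\end{equation}
which tends to zero for every $s\ge3$.

It remains to remove the tilde. The difference $X_n-\tilde X_n$ is a finite sum
of terms of the same type, each multiplied by a polynomial in the entries of
$\Sigma^{-1/2}$ that vanishes at $\Sigma=1$. For a normalized Wishart matrix of
fixed size, these polynomials have $L^4$ norm $O(M^{-1/2})$. By
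Eq.~(\ref{cumulant}) with $s=2$ and $4$, the terms they multiply have $L^4$
norm bounded by a power of $\ln M$. Thus $\la|X_n-\tilde X_n|^2\ra\to0$.

The $X_n$ have zero mean, bounded variance and $\la X_nX_{n'}\ra=0$. The method
of moments now gives the joint Gaussian law, along any subsequence on which the
covariances converge. Independence follows from $\la X_nX_{n'}^*\ra=0$ for
$|n-n'|\ge J$. The lower bound on ${\cal C}_t$ permits division by
$\la|A_n|^2\ra$, which proves Eq.~(\ref{expo}).

These limits hold along arbitrary sequences of times, and hence uniformly. All
but a vanishing fraction of the pairs in $I$ satisfy
$|n-n'|\ge\sqrt{|I|n_E}$ and are asymptotically independent. For bounded $f$,
the left side of Eq.~(\ref{ergodic}) therefore has the stated limiting mean
and vanishing variance. The ${\cal R}_n$ are nonnegative and have the same mean
as their limit law, so they are uniformly integrable. This extends the result
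to $f$ of linear growth and completes the proof.

With $f(x)=x$ and $n_E\ll|I|\ll M$, Eq.~(\ref{ergodic}) shows that the smoothed
form factor of one large system is given by Eq.~(\ref{limit}). For a fixed
ballistic initial state, one spectrum thus determines all three weights in
Eq.~(\ref{old}), with an error that vanishes as $M\to\infty$. The proof used no
relation between $u$, $v$ and $\alpha$. If $u$ and $v$ are channel coupling
vectors, Eq.~(\ref{gen}) is an element of the scattering matrix of the
map~\cite{FS}. Its Fourier coefficients on the Heisenberg time scale are
therefore asymptotically Gaussian at any coupling strength, in agreement with
the observation of Refs.~\cite{Dietz}.

In summary, we have obtained the exact mean form factor of a chaotic map with
arbitrary direct processes of finite duration, Eqs.~(\ref{exact})
and~(\ref{ballistic}). On the Heisenberg time scale we have also found its
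distribution and shown that it holds within a single system,
Eqs.~(\ref{expo}) and~(\ref{ergodic}). The limit theorems require a fixed
number of channels and give no rate of convergence. The sharp division into a
deterministic and a random sector is an assumption of the model. It leaves out
the Ehrenfest-time dependence of interference within the chaotic sector, which
is the subject of the semiclassical theory~\cite{GWKR}.

\end{document}
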